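\documentclass[]{amsart}
\usepackage{times,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}
\title[A telescoping proof of blow-up]{A telescoping proof of blow-up for the dyadic model of the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cheskidov's theorem that large nonnegative data lead to a finite time blow-up in the viscous dyadic model with dissipation degree $\alpha<1/3$. Each equation is averaged in time, and the resulting numerical inequalities telescope. No Lyapunov function or Riccati inequality is needed. The argument also reaches the endpoint: the $H^{1/3}$-norm fails to be square integrable in time. The size of the data may be measured in any $H^\gamma$ with $0\leq\gamma<1-2\alpha$, and we show that this upper bound on $\gamma$ cannot be removed or improved.
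\end{abstract}

\maketitle

\section{Introduction}

Whether a solution of the Navier-Stokes equations stays regular depends on a competition between viscosity and the transfer of energy to small scales. Dyadic models keep this competition and discard the spatial geometry (see \cite{CDF} for a survey). We are concerned with the model
\begin{equation} \label{model}
\ddt u_n + \nu \lambda^{2\alpha n}u_n - \lambda^n u_{n-1}^2 + \lambda^{n+1} u_n u_{n+1}=g_n, \qquad n\geq 1, \qquad u_0=0,
\end{equation}
which arises in the work of Katz and Pavlovi\'c \cite{KP} and of Friedlander and Pavlovi\'c \cite{FP}. Regularity is measured by the $H^\gamma$-norms $\|u\|_\gamma=(\sum\lambda^{2\gamma n}u_n^2)^{1/2}$.

Solutions that blow up were found in \cite{KP} for $\alpha<1/4$. In \cite[Theorem 5.3]{C}, Cheskidov reached all $\alpha<1/3$. He showed that $\|u(t)\|_{1/3+\gamma}^3$ is not locally integrable if the data are nonnegative and large in $H^\gamma$. His proof adds a cross term to $\|u\|_\gamma^2$ and derives a Riccati-type inequality for the sum, using the positivity of solutions and several cubic estimates.

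The simplest earlier proof that we know is due to Jeong and Li \cite{JL}, who use a linear Lyapunov function $\sum\lambda^{\rho n}u_n$. They sum the infinite system, estimate three infinite series by the Cauchy-Schwarz inequality, tune the weight and an absorption parameter, and again arrive at a Riccati inequality. This shows that $\|u(t)\|_{1/3+\gamma}^2$ is not locally integrable for $\gamma>0$, and it tolerates a small Obukhov term in the equations. However, their hypothesis is that $\sum\lambda^{\rho n}u_n(0)$ is large, where $\rho<\min\{2\gamma-1/3,1-4\alpha\}$. For $\gamma\leq1/3$ this does not follow from the largeness of $\|u(0)\|_\gamma$. A linear functional and a Riccati inequality are also used by Zhang \cite{Z} for super-exponentially spaced shells.

Our purpose is to prove Cheskidov's theorem, under its original hypothesis, without a Lyapunov function. Let $y_n$ be a weighted $L^2$-norm in time of $\lambda^{n/3}u_n$. One integration by parts and one use of the Cauchy-Schwarz inequality in the $n$th equation lead to
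\[
2y_{n-1}\leq y_n+y_{n+1}+3\nu\lambda^{(2\alpha-2/3)n}.
\]
These inequalities telescope, and the errors are summable precisely when $\alpha<1/3$. Thus no series is differentiated, no parameter is tuned, and no differential inequality is solved. Neither the energy inequality nor the preservation of positivity is used. The conclusion is nevertheless stronger than those of \cite{C,JL}, since already $\|u(t)\|_{1/3}^2$ fails to be integrable, on an explicit time interval.

Several ingredients come from earlier work. Testing the equations linearly and controlling $u_nu_{n+1}$ by the Cauchy-Schwarz inequality is the idea of Jeong and Li. Replacing an ODE comparison by a cutoff in time is the test function method of Mitidieri and Pokhozhaev \cite{MP}. The normalization $\lambda^{n/3}u_n$ comes from the inviscid fixed point studied in \cite{CFP}. Bounds for averaged shell amplitudes appear in \cite{FGV} for statistically stationary solutions, and in \cite{Z} the equations are read as a recurrence in $n$, at a fixed time, in order to prove regularity. What we add is the telescoping inequality for the time averages.

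The range of $\gamma$ requires a comment. The theorem in \cite{C} is stated for all $\gamma>0$. It is proved there for $\gamma<\min\{1/3,1-3\alpha\}$ and then extended by the monotonicity of the norms. Monotonicity allows one to raise $\gamma$ in the conclusion, but not in the hypothesis. We obtain the conclusion for every exponent, with the hypothesis imposed in any $H^\gamma$, $0\leq\gamma<1-2\alpha$. For $\gamma\geq1-2\alpha$ and $g=0$ we show that the literal statement is false. Hence our proof covers every $\gamma$ for which that statement is true.

Section~\ref{s:setting} fixes the notation, and Section~\ref{s:blowup} contains the whole proof of blow-up. The counterexample for $\gamma\geq 1-2\alpha$, on which that proof does not depend, is given in Section~\ref{s:regular}.

We note that the restriction $\alpha<1/3$ cannot be relaxed in general. Following earlier work of Barbato, Morandin, and Romito \cite{BMR}, the preprint \cite{Z} proves global regularity of the unforced model for smooth nonnegative data when $\alpha\geq1/3$ and $\lambda>2^{3/2}$.

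\section{Functional setting} \label{s:setting}

Our assumptions are those of \cite{C}. We fix $\lambda>1$, $\nu>0$, $\alpha>0$, and a time-independent force $g\in l^2$ with $g_n\geq0$ for all $n$. For $\gamma\geq0$ we write
\[
\|u\|_\gamma:=\Big(\sum_{n=1}^\infty\lambda^{2\gamma n}u_n^2\Big)^{1/2}\in[0,\infty],
\]
and $H^\gamma$ is the space of sequences for which this is finite. The norms increase with $\gamma$.

By a \emph{solution} we mean a function $u:[0,\infty)\to l^2$ whose components are continuously differentiable and satisfy \eqref{model}. For a solution, $\|u(t)\|_\gamma^2$ is a series of nonnegative continuous functions, so it is measurable and can be integrated term by term.

\section{Blow-up in finite time} \label{s:blowup}

Throughout this section $\alpha<1/3$, and
\[
\theta:=\lambda^{2\alpha-2/3}<1, \qquad \epsilon_n:=\nu\theta^n, \qquad K:=\frac{9}{4(1-\theta)^2}.
\]

The mechanism is easiest to see for a nonnegative steady state. In the variables $w_n=\lambda^{(n+2)/3}u_n$, such a state satisfies $w_{n-1}^2\leq w_n(w_{n+1}+\epsilon_n)$. Since $2\sqrt{ab}\leq a+b$, it follows that
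\[
2w_{n-1}+w_n\leq (2w_n+w_{n+1})+\epsilon_n.
\]
So $2w_n+w_{n+1}$ loses at most $\epsilon_n$ at each shell, and once it is large it cannot tend to zero. We now show that the time averages of an arbitrary solution behave in the same way.

\begin{lemma} \label{l:shell}
Let $u(t)$ be a solution with $u_n(0)\geq0$ for all $n$. Let $N\geq1$ and $T=(\nu\lambda^{2\alpha N})^{-1}$. If $\int_0^T\|u(t)\|_{1/3}^2\,dt<\infty$, then
\[
u_N(0)\leq K\nu\lambda^{-(1-2\alpha)N}.
\]
\end{lemma}

\begin{proof}
Define
\[
w_n(s):=\lambda^{(n+2)/3}u_n(Ts), \qquad y_n:=\Big(\int_0^1(1-s)^2w_n(s)^2\,ds\Big)^{1/2}.
\]
By hypothesis $\sum y_n^2<\infty$, so $y_n\to0$. Multiplying \eqref{model} by $\lambda^{(2-n)/3}$ and using $g_n\geq0$, we get
\[
w_{n-1}^2\leq\delta_nw_n'+\epsilon_nw_n+w_nw_{n+1}, \qquad \text{where} \quad \delta_n:=\lambda^{2\alpha(N-n)}\epsilon_n.
\]
Let $n\geq N$, so that $\delta_n\leq\epsilon_n$. Multiply by $(1-s)^2$ and integrate over $[0,1]$. An integration by parts and the Cauchy-Schwarz inequality give
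\[
\begin{split}
y_{n-1}^2+\delta_nw_n(0)
&\leq\int_0^1(1-s)w_n\,\big[2\delta_n+(1-s)\epsilon_n+(1-s)w_{n+1}\big]\,ds\\
&\leq y_n(3\epsilon_n+y_{n+1})\\
&\leq \tfrac14(y_n+y_{n+1}+3\epsilon_n)^2.
\end{split}
\]
Both terms on the left are nonnegative. Keep the second one for $n=N$ and the first one for $n>N$, and take square roots. In terms of $F_n:=2y_n+y_{n+1}$, this yields
\[
2\sqrt{\epsilon_Nw_N(0)}\leq F_N+3\epsilon_N, \qquad\qquad F_{n-1}\leq F_n+3\epsilon_n \quad (n>N).
\]
Since $F_n\to0$, adding these inequalities gives
\[
2\sqrt{\epsilon_Nw_N(0)}\leq3\sum_{n=N}^\infty\epsilon_n=\frac{3\epsilon_N}{1-\theta}.
\]
Thus $w_N(0)\leq K\epsilon_N$, and so $u_N(0)\leq\lambda^{-N/3}K\epsilon_N=K\nu\lambda^{-(1-2\alpha)N}$.
\end{proof}

The main theorem follows by summing over $N$. Cheskidov's statement is the case $\beta=\gamma>0$ of its last assertion.

\begin{theorem} \label{t:blowup}
Let $\alpha<1/3$ and $0\leq\gamma<1-2\alpha$, and set
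\[
M(\gamma):=\frac{K\nu}{\sqrt{\lambda^{2(1-2\alpha-\gamma)}-1}}.
\]
If $u(t)$ is a solution with $u_n(0)\geq0$ for all $n$ and $\|u(0)\|_\gamma>M(\gamma)$, then
\begin{equation} \label{e:blowup}
\int_0^{1/\nu}\|u(t)\|_{1/3}^2\,dt=\infty.
\end{equation}
In particular, for every $\beta\geq0$ the function $\|u(t)\|_{1/3+\beta}^3$ is not locally integrable on $[0,\infty)$.
\end{theorem}

\begin{proof}
If the integral in \eqref{e:blowup} were finite, Lemma~\ref{l:shell} would apply to every $N\geq1$ and give
\[
\|u(0)\|_\gamma^2\leq K^2\nu^2\sum_{N=1}^\infty\lambda^{-2(1-2\alpha-\gamma)N}=M(\gamma)^2,
\]
contrary to the assumption. The last assertion follows from $\|u\|_{1/3}^2\leq1+\|u\|_{1/3+\beta}^3$.
\end{proof}

\section{Regular solutions with large initial data} \label{s:regular}

It remains to show that no threshold $M(\gamma)$ exists for the unforced model when $\gamma\geq1-2\alpha$. Data can be large in such an $H^\gamma$ while $\sup_n\lambda^{(1-2\alpha)n}u_n(0)$ is small. Smallness of this quantity is a familiar source of regularity (compare \cite[Proposition 3.3]{BMR}), and here an explicit barrier suffices.

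\begin{theorem} \label{t:regular}
Let $\alpha<1/3$, $g=0$, and $\gamma\geq1-2\alpha$. For every $M>0$ there is a nonnegative solution $u(t)$ such that $\|u(0)\|_\gamma>M$ and $\sup_{t\geq0}\|u(t)\|_\beta<\infty$ for all $\beta\geq0$.
\end{theorem}

\begin{proof}
Let $\sigma=1-2\alpha$. For $0<q<1$ and $n\geq0$ put $b_n:=\nu\lambda^{-\sigma(n+2)}q^{2^n}$. Then
\begin{equation} \label{e:barrier}
\lambda^nb_{n-1}^2=\nu\lambda^{2\alpha n}b_n, \qquad n\geq1.
\end{equation}
The sequence $b=(b_1,b_2,\dots)$ belongs to every $H^\beta$. Moreover,
\[
\|b\|_\gamma^2\geq\|b\|_\sigma^2=\nu^2\lambda^{-4\sigma}\sum_{n=1}^\infty q^{2^{n+1}}\to\infty \qquad\text{as}\qquad q\to1.
\]
Fix $q$ with $\|b\|_\gamma>M$. It suffices to find a solution with $u(0)=b$ and $0\leq u_n(t)\leq b_n$ for all $n$ and $t$.

Solve the first $k$ equations of \eqref{model}, with $u_{k+1}$ replaced by $0$ and with $u_n(0)=b_n$, on the maximal interval of existence. The $n$th equation is linear in $u_n$ and has the nonnegative source $\lambda^nu_{n-1}^2$, so every $u_n$ stays nonnegative. Suppose that $u_{n-1}\leq b_{n-1}$ on this interval, as is the case for $n=1$. Then \eqref{e:barrier} gives
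\[
\ddt(u_n-b_n)\leq-\nu\lambda^{2\alpha n}(u_n-b_n),
\]
and hence $u_n\leq b_n$. By induction, $0\leq u_n\leq b_n$ for all $n\leq k$, so the truncated solution exists for all $t\geq0$.

For each fixed $n$, the equations now bound $\ddt u_n$ uniformly in $t$ and $k\geq n$. By the Arzel\`a-Ascoli theorem and a diagonal argument, there is a sequence $k\to\infty$ along which every component converges locally uniformly. Each equation involves only three components, so we can pass to the limit in its integral form. The limit is the required solution.
\end{proof}

\end{document}
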